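\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\twoom}{{}^\omega 2}
\newcommand{\twolom}{{}^{<\omega} 2}

\title{Shiftable sets for the Marczewski ideal:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brendle and Wohofsky that for every set $X$ of reals of size continuum, some Marczewski null set meets all translates of $X$. The proof does not depend on the cofinality of the continuum. We also show that such a Marczewski null set exists precisely when $|X| \geq \cov(s_0)$.
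\end{abstract}

\section{Introduction}

\subsection{Definitions and historical background}

Unless stated otherwise, we work in the Cantor group $\twoom$, with coordinatewise addition modulo~$2$. We write $X+Y = \{x+y : x \in X,\ y \in Y\}$ and $X+t = X+\{t\}$. A \emph{perfect} set is a nonempty closed set without isolated points, and $\cc = 2^{\aleph_0}$.

\begin{defi}
Given an ideal $\I$ on $\twoom$, call $X \sub \twoom$ \emph{$\I$-shiftable} if no $Y \in \I$ satisfies $X+Y = \twoom$, or equivalently, if no $Y \in \I$ meets all translates of~$X$.
\end{defi}

For the meager ideal, this describes the strong measure zero sets (Galvin, Mycielski, and Solovay~\cite{GMS}); for the null ideal, it defines the strongly meager sets. Each of these classes has uncountable members under CH, and each consistently has none (Laver~\cite{Laver} and Carlson~\cite{Carlson}, respectively).

The \emph{Marczewski ideal} $s_0$ consists of those sets $Y$ for which every perfect set has a perfect subset disjoint from~$Y$. It is a translation-invariant $\sigma$-ideal, whose members are called \emph{Marczewski null}. The least number of them needed to cover $\twoom$ is denoted by $\cov(s_0)$. The \emph{Marczewski Borel Conjecture} (MBC) asserts that there is no uncountable $s_0$-shiftable set. Following a question of Weinert, it was studied by Wohofsky~\cite[Chapter~6]{Wohofsky} and by Brendle and Wohofsky~\cite{BW}, who proved that it holds under CH and in the Cohen model.

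\subsection{The theorems and their relation to earlier work}

Our main purpose is a simpler proof of the following result \cite[Theorem~2]{BW}.

\begin{thm}[Brendle and Wohofsky]\label{thm:main}
(ZFC) For every $X \sub \twoom$ of size $\cc$, some $Y \in s_0$ satisfies $X+Y = \twoom$.
\end{thm}

The proof in~\cite{BW}, which is the only earlier one we know, first shrinks $X$ to a Marczewski null set of size $\cc$, and then to a ``transitively'' Marczewski null one. The second step requires one argument for regular $\cc$ and a longer one for singular $\cc$, each with subcases. Our proof, in Section~\ref{sec:ZFC}, does without both steps. It uses one translation-invariant maximal antichain of perfect sets, obtained from Zorn's lemma without reference to~$X$, and the remark that two disjoint subfamilies of size less than $\cc$ cannot both cover~$X$.

Two ideas are taken from~\cite{BW}: choosing the points of $Y$ diagonally against an antichain \cite[Lemma~8]{BW}, and using Blass's skew trees~\cite{Blass} to get perfect sets with almost disjoint translates \cite[Lemmas~13 and~14]{BW}. Families of trees with pairwise incompatible translates, tailored to $X$, also occur in \cite[Claim~18 and Section~4]{BW}. Everything we need from these arguments is proved below.

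Brendle and Wohofsky extended Theorem~\ref{thm:main} to all Polish groups, and Section~\ref{sec:Polish} does the same for our proof. In Section~\ref{sec:small}, which is not needed for Theorem~\ref{thm:main}, we apply the same antichain to sets of size less than~$\cc$:

\begin{thm}\label{thm:cov}
(ZFC) A set $X \sub \twoom$ is $s_0$-shiftable if and only if $|X| < \cov(s_0)$.
\end{thm}

Thus $s_0$-shiftability depends only on cardinality, and the $s_0$-shiftable sets form an ideal. This answers both parts of \cite[Question~5]{BW} negatively. It also gives a quick proof of \cite[Theorem~4]{BW}, with no assumption on the ground model:

\begin{cor}\label{cor:Cohen}
Adding uncountably many Cohen reals forces MBC.
\end{cor}

\subsection{Preliminaries on Marczewski null sets}

We use three textbook facts about Polish spaces: there are at most $\cc$ closed sets, every uncountable closed set contains a perfect set, and every perfect set contains $\cc$ pairwise disjoint perfect sets.

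A family $\A$ of perfect sets is \emph{predense} if every perfect set has uncountable intersection with some member of~$\A$. The next proposition is standard; see \cite{JMS,Repicky} for the connection between $s_0$ and maximal antichains.

\begin{propos}\label{propos:basic}
Let $Y \sub \twoom$.
\begin{enumerate}[(i)]
\item If $|Y| < \cc$, then $Y \in s_0$.
\item If $\A$ is predense and $Y \cap A \in s_0$ for all $A \in \A$, then $Y \in s_0$.
\end{enumerate}
\end{propos}

\begin{proof}
Let $P$ be perfect. In (i), one of $\cc$ disjoint perfect subsets of $P$ misses~$Y$. In (ii), take $A \in \A$ and a perfect $P' \sub P \cap A$. Some perfect subset of $P'$ misses $Y \cap A$, and hence misses~$Y$.
\end{proof}

\section{The ZFC theorem}\label{sec:ZFC}

We first derive Theorem~\ref{thm:main} from the existence of a suitable antichain, and then construct the antichain. Although $-t = t$ in $\twoom$, we keep the minus signs for use in Section~\ref{sec:Polish}.

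\subsection{Reduction to a free antichain}

\begin{defi}
A family $\A$ of perfect sets is a \emph{free antichain} if
\begin{enumerate}[(a)]
\item\label{it:ad} any two distinct members of $\A$ have countable intersection, and
\item\label{it:free} for each $A \in \A$, the sets $A+t$ ($t \in \twoom$) are pairwise distinct members of~$\A$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:reduction}
Suppose that $\A$ is a predense free antichain, and let $X \sub \twoom$ have size~$\cc$. Then some $Y \in s_0$ meets $X+z$ for every $z \in \twoom$.
\end{lem}

\begin{proof}
If $X$ is covered by some subfamily of $\A$ of size less than $\cc$, let $\B$ be such a subfamily; otherwise, let $\B := \emptyset$. Then
\begin{equation}\label{eq:no_cover}
\text{no $\C \sub \A \sem \B$ of size less than $\cc$ covers $X$.}
\end{equation}
Indeed, if such a $\C$ covered $X$, then so would $\B$. Hence $X$ would be covered by the sets $B \cap C$ with $B \in \B$ and $C \in \C$. These are countable by~\ref{it:ad}, giving $|X| \leq |\B| \cdot |\C| \cdot \aleph_0 < \cc$.

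By~\ref{it:free}, $|\A| = \cc$. List $\A = \{A_\beta : \beta < \cc\}$ and $\twoom = \{z_\alpha : \alpha < \cc\}$ without repetitions. For each $\alpha < \cc$, use \ref{it:free} and \eqref{eq:no_cover} to choose
\[
x_\alpha \in X \sem \bigcup \{A_\beta - z_\alpha : \beta < \alpha \text{ and } A_\beta - z_\alpha \notin \B\}.
\]
The set $Y := \{x_\alpha + z_\alpha : \alpha < \cc\}$ meets every $X+z$.

Fix $\beta < \cc$. If $x_\alpha + z_\alpha \in A_\beta$, then by the choice of $x_\alpha$, either $\alpha \leq \beta$ or $A_\beta - z_\alpha \in \B$. By~\ref{it:free}, the latter holds for at most $|\B|$ values of~$\alpha$. Therefore
\[
|Y \cap A_\beta| \leq |\beta+1| + |\B| < \cc,
\]
and $Y \in s_0$ by Proposition~\ref{propos:basic}.
\end{proof}

\subsection{Skew trees and the construction of the antichain}

A \emph{splitting node} of a perfect set $P \sub \twoom$ is a $\sigma \in \twolom$ such that both $\sigma^\frown 0$ and $\sigma^\frown 1$ extend to elements of~$P$.

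\begin{lem}\label{lem:skew}
Every perfect set $P$ has a perfect subset $Q$ such that $Q \cap (Q+t)$ is finite for all $t \neq 0$.
\end{lem}

\begin{proof}
Choose splitting nodes $\sigma_s$ ($s \in \twolom$) of $P$ one at a time, treating shorter $s$ first, so that $\sigma_{s^\frown i}$ extends ${\sigma_s}^\frown i$ and each node is longer than all those chosen before it. Then $Q := \{\bigcup_n \sigma_{r \rest n} : r \in \twoom\}$ is a perfect subset of $P$ whose splitting nodes are exactly the~$\sigma_s$. So $Q$ has at most one splitting node of each length (its tree is \emph{skew}).

Suppose that $t(k) = 1$ and $Q \cap (Q+t)$ is infinite. Then this set contains distinct points $x, y$ which first differ at some $n > k$. The points $x+t$ and $y+t$ belong to $Q$ and also first differ at~$n$. Thus $x \rest n$ and $(x+t) \rest n$ are splitting nodes of $Q$ of the same length. They differ at~$k$, a contradiction.
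\end{proof}

\begin{lem}\label{lem:antichain}
There is a predense free antichain.
\end{lem}

\begin{proof}
Conditions \ref{it:ad} and \ref{it:free} hold for the empty family and pass to unions of chains, so Zorn's lemma gives a maximal free antichain~$\A$. Suppose that a perfect set $P$ has countable intersection with every member of~$\A$, and take $Q \sub P$ as in Lemma~\ref{lem:skew}. Then $Q \notin \A$, and $\{Q+t : t \in \twoom\}$ is a free antichain. For all $A \in \A$ and all $t$, the set
\[
(Q+t) \cap A = \bigl(Q \cap (A-t)\bigr) + t
\]
is countable, since $A - t \in \A$. So we can add all translates of $Q$ to $\A$, contradicting maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:antichain} and~\ref{lem:reduction}, some $Y \in s_0$ meets every translate of $X$, that is, $X+Y = \twoom$.
\end{proof}

\section{Free antichains in arbitrary Polish groups}\label{sec:Polish}

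Let $(G,+)$ be an uncountable Polish group, not necessarily abelian. Define $s_0$ and free antichains as before, using right translates $A+t$. The structure of $\twoom$ entered the three lemmas of Section~\ref{sec:ZFC} only through the proof of Lemma~\ref{lem:skew}. As in \cite[Section~3]{BW}, we replace skew trees by sets avoiding the equation $x-y = v-w$.

\begin{lem}\label{lem:skew_Polish}
Lemma~\ref{lem:skew} holds in $G$.
\end{lem}

\begin{proof}
The set $R := \{(x,y,v,w) \in P^4 : x-y \neq v-w\}$ is open in~$P^4$. It is dense, because for fixed $y,v,w$ it excludes at most one $x$, and $P$ has no isolated points. Hence there is a perfect $Q \sub P$ such that every quadruple of distinct points of $Q$ lies in~$R$. (This is the simplest case of Mycielski's theorem~\cite{Mycielski}; see \cite[Theorem~19.1]{Kechris}. Build the usual Cantor scheme of nonempty relatively open subsets of~$P$, and at each level shrink the sets finitely many times so that the product of any four distinct ones is contained in~$R$.)

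Suppose that $t \neq 0$ and $Q \cap (Q+t)$ is infinite. Pick $x$ and $y$ in this set with $y \notin \{x, x+t, x-t\}$. Then $x$, $y$, $x-t$, $y-t$ are distinct points of $Q$, but $x-y = (x-t)-(y-t)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:Polish}
If $X \sub G$ has size $\cc$, then $X+Y = Y'+X = G$ for some $Y, Y' \in s_0$.
\end{cor}

\begin{proof}
The proofs of Proposition~\ref{propos:basic} and Lemmas~\ref{lem:reduction} and~\ref{lem:antichain} now apply verbatim in~$G$. They give a $Y \in s_0$ meeting $(-X)+z$ for all $z \in G$, which means that $X+Y = G$. To obtain $Y'$, pass to the opposite group.
\end{proof}

\section{Smaller sets and the Cohen model}\label{sec:small}

To prove Theorem~\ref{thm:cov}, we use the antichain to build a set resembling a Vitali set, on whose translates Marczewski null sets can be prescribed independently. A related construction is the Marczewski measurable Vitali set of Miller and Popvassilev~\cite{MP}.

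\begin{lem}\label{lem:Vitali}
Let $H$ be a subgroup of $\twoom$ with $|H| < \cc$. There is a set $U$ such that the sets $U+h$ ($h \in H$) are pairwise disjoint, and $Y \in s_0$ whenever $Y \cap (U+h) \in s_0$ for all $h \in H$.
\end{lem}

\begin{proof}
Let $\A$ be a predense free antichain. The action of $H$ on $\A$ has $\cc$ orbits; let $(R_\alpha : \alpha < \cc)$ list one member of each. Put
\[
U_\alpha := R_\alpha \sem \bigcup \{R_\beta + h : \beta \leq \alpha,\ h \in H \sem \{0\}\},
\qquad
U := \bigcup_{\alpha < \cc} U_\alpha.
\]
Suppose that $u = u'+h$ with $u \in U_\alpha$, $u' \in U_\beta$, and $h \in H \sem \{0\}$. By symmetry we may assume $\beta \leq \alpha$, and this contradicts the definition of~$U_\alpha$. So the sets $U+h$ are pairwise disjoint.

Each of the fewer than $\cc$ sets removed from $R_\alpha$ is a member of $\A$ other than~$R_\alpha$, by \ref{it:free} and the choice of representatives. Hence $|R_\alpha \sem U| < \cc$ by~\ref{it:ad}. If $Y$ is as in the statement and $A = R_\alpha + h$ is any member of $\A$, with $h \in H$, then
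\[
Y \cap A \sub \bigl(Y \cap (U+h)\bigr) \cup \bigl((R_\alpha \sem U) + h\bigr) \in s_0.
\]
Proposition~\ref{propos:basic} gives $Y \in s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
For $Y \in s_0$, the set $X+Y$ is a union of at most $|X|$ Marczewski null sets. So $X$ is $s_0$-shiftable if $|X| < \cov(s_0)$.

Now let $\kappa := |X| \geq \cov(s_0)$, and write $\twoom = \bigcup_{\xi < \kappa} N_\xi$ with $N_\xi \in s_0$. By Theorem~\ref{thm:main}, we may assume $\kappa < \cc$. The group $H$ generated by $X$ has size~$\kappa$; take $U$ as in Lemma~\ref{lem:Vitali}. Choose pairwise distinct elements
\[
h_{g,\xi} \in g+X \sub H \qquad (g \in H,\ \xi < \kappa).
\]
A Bernstein-style recursion of length $\kappa$ does this, since each $g+X$ has $\kappa$ elements and fewer than $\kappa$ have been used at any stage. Define
\[
Y := \bigl(\twoom \sem (U+H)\bigr) \cup \bigcup_{g \in H,\ \xi < \kappa} \bigl((U \cap N_\xi) + h_{g,\xi}\bigr).
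\]
For each $h \in H$, the set $Y \cap (U+h)$ is contained in a translate of a single~$N_\xi$. Hence $Y \in s_0$.

It remains to see that $Y$ meets every $z+X$. If $z \notin U+H$, then $z+X$ is disjoint from $U+H$, and so is contained in~$Y$. Otherwise, $z = u+g$ with $g \in H$ and $u \in U \cap N_\xi$ for some~$\xi$, and $u + h_{g,\xi} \in Y \cap (z+X)$.
\end{proof}

In an uncountable Polish group $G$, the same construction gives $Y+(-X) = G$. Together with Corollary~\ref{cor:Polish}, and passing to $-X$ and to the opposite group as before, this proves Theorem~\ref{thm:cov} in $G$ for both left and right translations.

For the Cohen model, we only need the folklore computation of $\cov(s_0)$. Its main step, finding a perfect set of new reals, is also used at the end of~\cite{BW}.

\begin{proof}[Proof of Corollary~\ref{cor:Cohen}]
Add Cohen reals $(c_i : i \in I)$ to $V$, where $I$ is uncountable. In~$V$, write $I$ as a strictly increasing union $\bigcup_{\xi < \omega_1} I_\xi$. Let $N_\xi$ be the set of reals of $V[(c_i : i \in I_\xi)]$. By the ccc, every real of the full extension lies in some~$N_\xi$. By Theorem~\ref{thm:cov}, it suffices to show that each $N_\xi$ is Marczewski null there.

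Given $\xi$ and a perfect set $P$, choose $\eta \geq \xi$ such that the tree of $P$ is coded in~$N_\eta$, and a real $f \notin N_\eta$. Let $\pi \colon P \to \twoom$ be the homeomorphism that records the direction taken at each splitting node. Then
\[
Q := \{y \in P : \pi(y)(2n) = f(n) \text{ for all } n \in \omega\}
\]
is perfect. Since $f$ is computable from the tree of $P$ and any element of $Q$, the set $Q$ is disjoint from $N_\eta \supseteq N_\xi$.
\end{proof}

\end{document}
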